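\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{attempt}{Attempt}

\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Online Matrix-Vector Multiplication as a Barrier for\\ Dynamic Longest Increasing Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{dynamic longest increasing subsequence} (LIS) problem we must report the length of a longest increasing subsequence of an array of $n$ numbers whose entries are inserted, deleted and replaced over time. A $(1+\eps)$-approximation can be maintained in polylogarithmic time, as shown by Gawrychowski and Janczewski [STOC'21], while the exact algorithm of Kociumaka and Seddighin [STOC'21] spends $\tilde O(n^{2/3})$ time per update. Polynomial lower bounds were known only for two more general problems, in which the entries carry weights or the queries specify a subarray.

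We prove the first polynomial conditional lower bound for dynamic LIS itself. Our starting point is the grid framework of Abboud and Dahlgaard [FOCS'16] for dynamic planar graphs. The obstacle to using it is that an update changes the LIS by at most one, so steering an optimal solution to a chosen part of the grid is expensive. We overcome this by stacking many grids and steering through all of them with the same updates.

Unless the Online Matrix-Vector Multiplication conjecture is false, no algorithm has amortized update time $O(n^{1/5-\eps})$ and query time $O(n^{3/5-\eps})$ for any $\eps>0$. We also obtain a trade-off, which shows that with $n^{o(1)}$ update time a query essentially cannot beat recomputation from scratch. The bounds hold even when the only updates are replacements.
\end{abstract}

\section{Introduction}

The \emph{dynamic longest increasing subsequence} problem is to preprocess an array of $n$ numbers so as to support two kinds of operations:
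\begin{itemize}
\item An \emph{update} inserts, deletes or replaces the entry at a given position.
\item A \emph{query} returns the length of a longest strictly increasing subsequence of the current array.
\end{itemize}

The static problem is a textbook example of dynamic programming and can be solved in $O(n\log n)$ time \cite{Fre75}. It is a standard measure of how sorted an array is, and it captures the longest common subsequence of two permutations. It is therefore natural to ask whether the answer can be maintained in polylogarithmic, or at least $n^{o(1)}$, time per operation.

If we settle for an approximation, the answer is yes. Mitzenmacher and Seddighin \cite{MS20} obtained a constant factor with $\tilde O(n^\eps)$ update time, and Gawrychowski and Janczewski \cite{GJ21a} obtained a factor $1+\delta$ with update time polynomial in $1/\delta$ and $\log n$. Exact algorithms are much slower. Chen, Chu and Pinsker \cite{CCP13} handle an update in $\tilde O(k)$ time, where $k$ is the length of the LIS. Kociumaka and Seddighin \cite{KS21} gave the first sublinear bound. The full version of their paper achieves $\tilde O(n^{2/3})$, the best published bound that we know of.

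On the side of hardness, the closest work is that of Gawrychowski and Janczewski \cite{GJ21b}. They adapted the planar grids of Abboud and Dahlgaard \cite{AD16} to prove two conditional lower bounds: $n^{1/2-o(1)}$ per operation when the entries have \emph{weights}, and $n^{1/3-o(1)}$ when a query asks for the LIS of a given \emph{subarray}. The second bound rests on the following conjecture of Henzinger, Krinninger, Nanongkai and Saranurak \cite{HKNS15}, and so do ours.\footnote{The first bound was based on the APSP conjecture. Alman and Vassilevska Williams \cite{AV26} recently refuted that conjecture, along with three hinted variants of OMv. To our knowledge Conjecture~\ref{conj:omv} itself remains open.}

\begin{conjecture}[OMv Conjecture]\label{conj:omv}
Suppose that an $N\times N$ Boolean matrix $M$ is given, that $N$ vectors then arrive one by one, and that the Boolean product of $M$ with each vector must be output before the next one arrives. For no $\eps>0$ can this be done in total time $O(N^{3-\eps})$ with error probability at most $1/3$.
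\end{conjecture}

Both reductions of \cite{GJ21b} need their extra feature. A heavy entry or a subarray query can force an optimal solution into a chosen part of the instance in a single operation. In the plain problem a query has no arguments, and an update changes the value of every solution by at most one. To our knowledge, no polynomial lower bound was known for it under any conjecture.

\subsection{Our Results}

We show that exact dynamic LIS needs polynomial time per operation. Our bounds allow any polynomial preprocessing time, and they apply to randomized algorithms that answer each query of a fixed operation sequence correctly with probability at least $2/3$.

\begin{theorem}\label{thm:tradeoff}
Let $0<\gamma\le 1/5$ and $\eps>0$. Unless Conjecture~\ref{conj:omv} is false, dynamic LIS on arrays of length $n$ cannot be solved with amortized update time $O(n^{\gamma-\eps})$ and amortized query time $O(n^{1-2\gamma-\eps})$. This remains true if all entries lie in $\{0,\ldots,n\}$ and all updates are replacements.
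\end{theorem}

Taking $\gamma=1/5$ shows that an algorithm which reports the answer after every update needs $n^{1/5-o(1)}$ time per update. This answers the question above in the negative, although it does not determine the optimal exponent. At the other end the trade-off is tight: letting $\gamma$ tend to $0$, an update time of $n^{o(1)}$ forces a query time of $n^{1-o(1)}$. This is achieved by storing the array and running the static algorithm at each query.

\medskip

Several other problems inherit the bound. The \emph{distance to monotonicity} of an array is the least number of entries whose deletion leaves it increasing. The \emph{layers of maxima} of a planar point set are obtained by repeatedly removing all undominated points. The \emph{Ulam distance} between two permutations is the least number of moves that turn one into the other, where a move takes one element to a new position.

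\begin{theorem}\label{thm:related}
The trade-off of Theorem~\ref{thm:tradeoff} also holds for maintaining the distance to monotonicity under replacements, the number of layers of maxima under insertions and deletions of points, and the Ulam distance under moves.
\end{theorem}

Finally, we show that the polynomial dependence on $k$ in \cite{CCP13} and on $1/\delta$ in \cite{GJ21a} is necessary. We also show that Theorem~\ref{thm:tradeoff} holds for worst-case time when only insertions, or only deletions, are allowed.

\subsection{Techniques and relations to planar graphs}

The key idea comes from Abboud and Dahlgaard \cite{AD16}, who in turn built on a labeling lower bound of Gavoille, Peleg, P\'erennes and Raz \cite{GPPR04}. They give a grid graded edge weights, so that optimal paths bend exactly once. The length of such a path is a known dominant term plus one entry of an arbitrary matrix. A second gadget then cancels the dominant term, and the choice of path is left to the matrix entries. Gawrychowski and Janczewski \cite{GJ21b} showed how to carry such grids over to increasing subsequences, writing the weights in unary.

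With unary weights we must pay for every unit by which the cancellation changes, and in a single grid this costs as much as reading the matrix entries directly. Our contribution is a way to share this cost. We cut the grid into $L$ diagonal bands, each with its own graded weights, so that optimal paths follow straight lines. Two rows at the ends of the grid select the slope of these lines in all bands at once. For $D$ slopes, every point where a line enters a band is shared by up to $D$ lines, as in Elekes's point-line configuration \cite{Ele02}. The vector is written at these points. Each update made to select a slope thus serves $\Theta(L)$ matrix entries, and each update made to write the vector serves $\Theta(D)$ of them on average.

It remains to stop a path from drifting between parallel lines to collect many entries. For this we place the matrix just off the lines, force the path to deviate exactly once, and write the vector as a telescoping sum.

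\section{A banded grid construction}\label{sec:grid}

We first describe a weighted grid that stores $L$ tables, and then turn it into an array. We write $[m]=\{1,\ldots,m\}$.

\begin{definition}\label{def:grid}
Let $P,L,H$ be positive integers. Consider the grid with nodes $(p,r)$, where $0\le p\le P$ and $-P\le r\le LH$, and with horizontal edges $(p,r)\to(p+1,r)$ and vertical edges $(p,r)\to(p,r+1)$. We call $p$ the \emph{position}, $r$ the \emph{row}, and $p+r$ the \emph{level} of the node. A \emph{route} is a directed path from $(0,-P)$ to $(P,LH)$. For $x\in[L]$, \emph{band} $x$ consists of the edges leaving the levels $(x-1)H,\ldots,xH-1$.

Let $B_1,\ldots,B_L\colon \mathbb{Z}\times\{0,\ldots,H\}\to\{-1,0,1,2\}$ be tables with $B_x(y,0)=0$ for all $y$. Let $\alpha_p,\beta_p\in\{0,\ldots,12H\}$ for $p\in[P]$. The \emph{banded grid} for these data has the following weights.
\begin{itemize}
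\item For $x\in[L]$ and $i\in[H]$, the horizontal edge leaving position $p$ at level $(x-1)H+i-1$ has weight
\[
6(2H-2i+1)+B_x(y,i)-B_x(y,i-1),\qquad\text{where } y=p-i+1 .
\]
We call it an edge of \emph{index} $i$.
\item The horizontal edges entering $(p,-P)$ and $(p,LH)$ have weights $\alpha_p$ and $\beta_p$ respectively. We call the rows $-P$ and $LH$ the \emph{end rows}.
\item Every other edge has weight $0$.
\end{itemize}
\end{definition}

The horizontal edges of the bottom row leave negative levels, and those of the top row leave levels at least $LH$. So none of them lies in a band, and the weights are well defined. All weights lie in $\{0,\ldots,12H\}$.

Every edge raises the level by one, so a route crosses each band in exactly $H$ steps. Horizontal steps are worth more at the beginning of a band, and this makes a heaviest path bend only once inside it.

\begin{proposition}\label{prop:band}
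Let $0\le d\le H$ and $0\le y\le P-d$. The maximum weight of a path from position $y$ at level $(x-1)H$ to position $y+d$ at level $xH$ is exactly
\[
6(2Hd-d^2)+B_x(y,d).
\]
\end{proposition}

\begin{proof}
Such a path has $d$ horizontal edges, with indices $i_1<\cdots<i_d$. Suppose first that $i_m=m$ for all $m$, so that the path goes right and then up. Its edge of index $i$ leaves position $y+i-1$, so the table terms telescope to $B_x(y,d)$. The remaining terms add up to $\sum_{i=1}^d 6(2H-2i+1)=6(2Hd-d^2)$, which gives the claimed weight.

For any other path there is a $d'<d$ such that $i_m=m$ for $m\le d'$ and $i_m>m$ for $m>d'$. The table terms of the first $d'$ horizontal edges add up to $B_x(y,d')\le 2$. For $m>d'$, the $m$th horizontal edge has a table term of at most $3$, and its other term is at least $12$ smaller than that of an edge of index $m$. The path therefore weighs at most $6(2Hd-d^2)+2-9(d-d')$. This is less than the claimed value, since $B_x(y,d)\ge-1$.
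\end{proof}

We can now describe a heaviest route by the positions at which it passes from band to band.

\begin{corollary}\label{cor:route}
The maximum weight of a route is the maximum of
\begin{equation}\label{eq:route}
\sum_{p\le y_0}\alpha_p\;+\;\sum_{x=1}^{L}\Bigl(6(2Hd_x-d_x^2)+B_x(y_{x-1},d_x)\Bigr)\;+\;\sum_{p>y_L}\beta_p
\end{equation}
over all integer sequences $0\le y_0\le\cdots\le y_L\le P$ whose differences $d_x=y_x-y_{x-1}$ are at most $H$.
\end{corollary}

\begin{proof}
Let $y_x$ be the position of a route at level $xH$. The sequences that arise in this way are exactly those in the statement. Before level $0$ only the bottom row carries weight, and it is best to follow it up to position $y_0$. After level $LH$ only the top row carries weight, and it is best to go straight up to it from position $y_L$. Proposition~\ref{prop:band} accounts for the bands.
\end{proof}

The following unary encoding is in the spirit of \cite{GJ21b}.

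\begin{proposition}\label{prop:array}
A banded grid can be encoded by an array of length $n=1+12H(LH+2)P$, with entries in $\{0,\ldots,n\}$, whose LIS has length one more than the maximum weight of a route. Changing the weight of a horizontal edge in a band or an end row by one, within $\{0,\ldots,12H\}$, corresponds to replacing one entry.
\end{proposition}

\begin{proof}
For each $p\in[P]$, exactly $LH+2$ of the horizontal edges entering position $p$ lie in a band or an end row. Give each such edge, say the one in row $r$, the $12H$ \emph{slots} $(p,r,c)$ with $c\in[12H]$. The array starts with a fixed entry $0$. The slots follow, sorted by increasing $p$, then by \emph{decreasing} $r$, then by increasing $c$. The \emph{key} of a slot is the rank of $(r,p,c)$ in the lexicographic order of all slots, counted from $1$. A slot is \emph{active} if $c$ is at most the weight of its edge. Active slots hold their keys and the other slots hold $0$. A unit change of a weight clearly affects one slot.

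The initial $0$ followed by the active slots of the edges of any route is an increasing subsequence. Conversely, an increasing subsequence contains at most one $0$. Two of its active slots with the same $p$ must have the same $r$, because for fixed $p$ the lower rows come later and have smaller keys. Also, $r$ cannot decrease along the subsequence. Its active slots therefore belong to horizontal edges with strictly increasing positions and non-decreasing rows. Such edges lie on a common route, whose weight is at least the number of these slots.
\end{proof}

\section{Hardness of dynamic LIS}\label{sec:lis}

We begin with the case $\gamma=1/5$ of Theorem~\ref{thm:tradeoff}, and derive the full trade-off afterwards.

\begin{theorem}\label{thm:simple}
Let $\eps>0$. Unless Conjecture~\ref{conj:omv} is false, dynamic LIS cannot be solved with amortized update time $O(n^{1/5-\eps})$ and amortized query time $O(n^{3/5-\eps})$, even if all updates are replacements.
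\end{theorem}

We reduce from the \emph{OuMv problem}. Here an $N\times N$ Boolean matrix $M$ is followed by $N$ rounds. In each round a pair of Boolean vectors $(u,v)$ arrives, and the Boolean product $u^{T}Mv$ must be output before the next round. Henzinger et al.~\cite[Section~2]{HKNS15} proved that, under Conjecture~\ref{conj:omv}, no algorithm solves this problem in total time $O(N^{3-\eps})$ with error probability at most $1/3$, for any $\eps>0$.

The end rows will cancel the dominant term of \eqref{eq:route}. For an integer $a$, which we call the \emph{slope}, put $\lambda_a=12(H-a)$. Then
\begin{equation}\label{eq:cancel}
6(2Hd-d^2)-\lambda_a d=6a^2-6(d-a)^2 .
\end{equation}
If both end rows have weight $\lambda_a$ on every edge, they contribute $\lambda_aP-\lambda_a\sum_x d_x$ to \eqref{eq:route}. So the dominant term favors $d_x=a$ in every band, and it is indifferent to the starting position $y_0$. The following attempt, which serves only as motivation, shows what else is needed.

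\begin{attempt}
Use a single band, and let $B_1(y,a)$ record an entry of $M$ together with the corresponding entries of the vectors. A query then searches the $P$ table entries of slope $a$. However, moving to the next slope takes $\Theta(P)$ updates, so we might as well have read these entries ourselves.

With $L$ bands, the same $\Theta(P)$ updates expose the $LP$ entries $B_x(y,a)$. But now a route adds up $L$ entries instead of choosing one. Worse, it can move to a parallel line at constant cost and gain up to $\Theta(L)$ by doing so. Scaling the dominant term by $L$ would prevent this, but it would also make a change of slope $L$ times more expensive, and nothing would be gained. \hfill$\Diamond$
\end{attempt}

We therefore keep the lines of slope $a$ almost free of table entries. The matrix is stored at displacement $a+1$, and the end rows reward a route for using this displacement exactly once. The vector $u$ has to be stored where all slopes can see it, so we store its consecutive differences. Along any straight stretch of a route these add up to at most one.

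\begin{proposition}\label{prop:round}
Let $L\ge D\ge1$ and let $M$ be a Boolean $L\times LD^2$ matrix. In polynomial time we can build an array of length $n=\Theta(L^2D^3)$ with the following property. For each pair $(u,v)$ in an online sequence, $u^TMv$ can be computed with $O(L^2D)$ replacements, $D$ LIS queries and $O(L^2D)$ further time. The operations do not depend on the answers to the queries.
\end{proposition}

\begin{proof}
Put $H=3D+1$ and $P=6LD+2$. Define the sets of slopes and of starting positions
\[
A=\{3,6,\ldots,3D\},\qquad S=\{3,6,\ldots,3LD\}.
\]
Index the rows of $M$ and the entries of $u$ by $x\in[L]$, and put $u_0=0$. Index the columns of $M$ and the entries of $v$ by the $LD^2$ pairs $(a,s)\in A\times S$. We maintain the array of Proposition~\ref{prop:array} for the banded grid described next. Its length is $\Theta(H^2LP)=\Theta(L^2D^3)$.

\paragraph{The bands.}
For $x\in[L]$ and $(a,s)\in A\times S$ let
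\[
m_x\bigl(s+(x-1)a,\;a+1\bigr)=M[x,(a,s)],
\]
and let $m_x$ be zero elsewhere. This is well defined, since the two arguments determine $a$ and $s$. Note that $m_x(y,d)=0$ unless $d\equiv1\pmod 3$. For $d\in[H]$ put
\[
B_x(y,d)=m_x(y,d)+
\begin{cases}
u_x-u_{x-1}&\text{if } y\equiv0\pmod 3,\\
0&\text{otherwise.}
\end{cases}
\]
These values lie in $\{-1,0,1,2\}$. The second summand is the same for all $d\ge1$, so \emph{only edges of index $1$ depend on $u$}.

\paragraph{The end rows.}
For the current slope $a\in A$ define
\[
f(y)=\begin{cases}6&\text{if } y\in S\text{ and } v_{(a,y)}=1,\\0&\text{otherwise,}\end{cases}
\qquad
g(y)=\begin{cases}6&\text{if } y\equiv1\pmod3,\\0&\text{otherwise,}\end{cases}
\]
and set
\[
\alpha_p=\lambda_a+f(p)-f(p-1),\qquad \beta_p=\lambda_a+g(p-1)-g(p).
\]
Since $12\le\lambda_a\le12H-36$, these weights are in the permitted range. Since $f(0)=g(P)=0$, we have
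\[
\sum_{p\le y}\alpha_p=\lambda_ay+f(y),\qquad \sum_{p>y}\beta_p=\lambda_a(P-y)+g(y).
\]

\paragraph{The value of a query.}
By these identities and \eqref{eq:cancel}, expression \eqref{eq:route} equals $\lambda_aP+6La^2+\Phi$, where
\[
\Phi=f(y_0)+g(y_L)-6E+\sum_{x=1}^LB_x(y_{x-1},d_x),\qquad E=\sum_{x=1}^L(d_x-a)^2 .
\]
A query thus reveals the maximum of $\Phi$ over all sequences in Corollary~\ref{cor:route}. We claim that
\begin{equation}\label{eq:claim}
\max\Phi\ge8\quad\Longleftrightarrow\quad u_x=M[x,(a,s)]=v_{(a,s)}=1\ \text{ for some } x\in[L],\ s\in S.
\end{equation}

Call a sequence \emph{$(s,x)$-canonical}, for $s\in S$ and $x\in[L]$, if $y_0=s$, $d_x=a+1$, and all other differences equal $a$. Such a sequence is admissible, because $a+1\le H$ and $y_L=s+La+1\le P$. It enters the bands $1,\ldots,x$ at positions divisible by $3$, so the terms involving $u$ in these bands telescope to $u_x$. It enters band $x$ at position $s+(x-1)a$, and there it also collects $M[x,(a,s)]$. It enters all later bands at positions congruent to $1$ modulo $3$, and these bands contribute nothing. Finally, $E=1$ and $g(y_L)=6$. Hence
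\begin{equation}\label{eq:canonical}
\Phi=6\,v_{(a,s)}+u_x+M[x,(a,s)] .
\end{equation}
This is at least $8$ exactly when all three bits are $1$. To prove \eqref{eq:claim} it remains to show that every sequence with $\Phi\ge8$ is canonical.

Fix any sequence, and call band $x$ \emph{regular} if $d_x=a$. At most $E$ bands are not regular, and each of them contributes at most $2$ to $\sum_xB_x(y_{x-1},d_x)$. The regular bands form at most $E+1$ maximal runs of consecutive bands. Consider such a run $x',\ldots,x''$. As $a$ is divisible by $3$, all terms $m_x$ vanish in the run, and all its bands are entered at positions with the same residue modulo $3$. So the run contributes either $0$ or $u_{x''}-u_{x'-1}\le1$. Altogether the tables contribute at most $3E+1$, and
\[
\Phi\le f(y_0)+g(y_L)+1-3E .
\]
If $\Phi\ge8$, it follows that $f(y_0)=g(y_L)=6$ and $E\le1$. In particular $y_0\in S$, and
\[
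\sum_{x=1}^L(d_x-a)=y_L-y_0-La\equiv1\pmod3 .
\]
Together with $E\le1$, this means that one difference equals $a+1$ and all the others equal $a$. The sequence is canonical, and \eqref{eq:claim} follows.

\paragraph{A round.}
We build the array for $u=0$, $v=0$ and $a=3$. When a pair $(u,v)$ arrives we proceed as follows.
\begin{enumerate}
\item Adjust the edges of index $1$ to the new vector $u$.
\item For $a=3,6,\ldots,3D$, adjust the end rows to $a$ and $v$, and query the LIS.
\item Output $1$ if and only if one of the queries gave $\max\Phi\ge8$.
\end{enumerate}
By \eqref{eq:claim} the output is $u^TMv$. Step 1 changes at most $LP$ weights, each by at most $2$. In Step 2, setting up the first slope changes $2P$ weights by at most $12H$ each. Every later slope changes $\lambda_a$ by $36$, and hence changes $2P$ weights by at most $48$ each. The round therefore uses $O(LP+HP+DP)=O(L^2D)$ replacements, and they can be generated within the same time.
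\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Suppose that dynamic LIS can be solved with preprocessing time $O(n^c)$, amortized update time $t_u(n)\ge1$ and amortized query time $t_q(n)$. We take $c\ge1$ large enough to cover the construction of the array as well. As in \cite{HKNS15}, we absorb the preprocessing by working with small blocks.

Given an OuMv instance of size $N$, put $z=N^{1/(2c)}$. Let $L\ge D$ be integers with $L^2D^3=\Theta(z)$, to be fixed below. Pad the matrix with zeros and cut it into $O(N^2/(L^2D^2))$ blocks of size $L\times LD^2$. Apply Proposition~\ref{prop:round} to each block, which gives arrays of length $n=\Theta(z)$. In each round, $u^TMv$ is the disjunction of the products of the blocks with the matching parts of $u$ and $v$. If the LIS algorithm is randomized, we run $O(\log N)$ independent copies and take majorities, so that all answers are correct with high probability.

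Preprocessing takes $\tilde O(N^2z^c)=\tilde O(N^{5/2})$ time. Each block costs $\tilde O(L^2D\,t_u(n)+D\,t_q(n))$ amortized time in each of the $N$ rounds. The total time is therefore
\begin{equation}\label{eq:total}
\tilde O\left(N^{5/2}+N^3\left(\frac{t_u(n)}{D}+\frac{t_q(n)}{L^2D}\right)\right).
\end{equation}
Now take $L=D=\lceil z^{1/5}\rceil$, and assume without loss of generality that $\eps<1/5$. If $t_u(n)=O(n^{1/5-\eps})$ and $t_q(n)=O(n^{3/5-\eps})$, then both fractions in \eqref{eq:total} are $O(z^{-\eps})$. So OuMv is solved in time $\tilde O(N^{5/2}+N^{3-\eps/(2c)})$, contradicting Conjecture~\ref{conj:omv}.
\end{proof}

\subsection{Trade-offs}

Using more bands and fewer slopes shifts the burden from the updates to the queries.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
We may assume that $\eps<\gamma$. In the proof of Theorem~\ref{thm:simple}, choose
\[
D=\lceil z^{\gamma}\rceil,\qquad L=\lceil z^{(1-3\gamma)/2}\rceil .
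\]
Then $L\ge D$ because $\gamma\le1/5$, and $L^2D^3=\Theta(z)$. Moreover $D=\Theta(n^\gamma)$ and $L^2D=\Theta(n^{1-2\gamma})$. With $t_u(n)=O(n^{\gamma-\eps})$ and $t_q(n)=O(n^{1-2\gamma-\eps})$, both fractions in \eqref{eq:total} are again $O(z^{-\eps})$, and we reach the same contradiction. By Proposition~\ref{prop:array}, all entries lie in $\{0,\ldots,n\}$ and all updates are replacements.
\end{proof}

\section{Ulam distance and related problems}

Each update in our reduction activates or deactivates one slot, and the keys of the slots are fixed and distinct. This makes the reduction easy to transfer. Below, $\ell$ denotes the length of the LIS of the active slots, which is the maximum weight of a route.

\begin{proof}[Proof of Theorem~\ref{thm:related}]
The distance to monotonicity of our array is $n-(\ell+1)$, so the first claim is immediate.

For the layers of maxima, represent each active slot by the point whose coordinates are its place in the array and its key. The number of layers equals the length of a longest chain in the dominance order, which is $\ell$. Activating or deactivating a slot inserts or deletes one point.

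For the Ulam distance, maintain the following permutation of the keys and of two new smallest elements. First come the keys of the inactive slots in decreasing order, then the two new elements in increasing order, and then the keys of the active slots in array order. An increasing subsequence that uses an inactive key contains only one such key and neither of the new elements, so its length is at most $\ell+1$. The LIS therefore has length exactly $\ell+2$. The Ulam distance to the sorted permutation is the number of elements minus $\ell+2$. Activating or deactivating a slot is a single move, whose two positions can be found in $O(\log n)$ time with balanced search trees. This overhead does not affect \eqref{eq:total}.
\end{proof}

Our instances also limit algorithms whose running time depends on the answer or on the accuracy.

\begin{corollary}
Let $\eps>0$. Unless Conjecture~\ref{conj:omv} is false, dynamic LIS cannot be solved in amortized time $O(k^{1/3-\eps}\polylog n)$ per operation, where $k$ is an upper bound on the length of the LIS. Nor can it be approximated within a factor $1+\delta$, for a given $\delta>0$, in amortized time $O((1/\delta)^{1/3-\eps}\polylog n)$ per operation.
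\end{corollary}

\begin{proof}
A route has $P$ horizontal edges, each of weight at most $12H$. For $L=D$ the LIS thus has length at most $k=12HP+1=\Theta(n^{3/5})$. With $\delta=1/(3k)$, rounding a $(1+\delta)$-approximation gives the exact length. Either algorithm would therefore contradict Theorem~\ref{thm:simple}.
\end{proof}

\section{Worst-case bounds for partially dynamic LIS}

Within a round, our updates can be arranged to go in one direction only. Combined with the rollback technique of \cite{AV14}, also used in \cite{AD16}, this gives bounds for the incremental and decremental problems.

\begin{corollary}
Let $0<\gamma\le1/5$ and $\eps>0$. Unless Conjecture~\ref{conj:omv} is false, no algorithm for LIS that supports only insertions, or only deletions, has polynomial preprocessing time, worst-case update time $O(n^{\gamma-\eps})$ and worst-case query time $O(n^{1-2\gamma-\eps})$.
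\end{corollary}

\begin{proof}
Keep only the active slots in the array. Raising a weight by one is then an insertion and lowering it is a deletion, at a position that can be found in $O(\log n)$ time.

For insertions, preprocess the array in which the end rows have weight $0$ and every edge of index $1$ has the least weight that it can take for any $u$. In a round, first raise the edges of index $1$ to their weights for $u$, and then go through the slopes in decreasing order. From one slope to the next, $\lambda_a$ grows by $36$ and the other terms of $\alpha_p$ and $\beta_p$ change by at most $12$. Hence no weight ever decreases, and the round uses $O(L^2D)$ insertions and $D$ queries. We log every write to memory during the round and undo these writes at its end, which at most multiplies the time by a constant. Since the time bounds hold in the worst case, they apply afresh to every round, and \eqref{eq:total} follows as before.

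For deletions, start with weight $12H$ on the end rows and the greatest possible weights on the edges of index $1$, and go through the slopes in increasing order.
\end{proof}

\end{document}
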